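\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\expect}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\Th}{\boldsymbol{\Theta}}

\begin{document}

\title{Max Weight Learning with an Optimal Tradeoff\\ Between Cost, Backlog, and Convergence Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a queueing system that is controlled in two stages per slot. The first stage selects one of $K$ options and exposes a random outcome, whose distribution depends on the option and is unknown. The second stage responds to this outcome. A convex function of the average penalties is to be minimized under stability and time average constraints. We determine the best worst case tradeoff for this problem, up to universal constants. When the constraints have slack $\epsilon$, an algorithm with a single parameter $V\geq K$ has expected total backlog $O(V/\epsilon)$ on every slot, and its cost after $t$ slots exceeds the optimum by $O(\sqrt{K/t}+1/V+\min[K/V,\epsilon^{-1}\sqrt{K/t}])$. The algorithm does not know $\epsilon$ and uses no forced exploration. We prove that no algorithm with this backlog has a smaller order of cost gap, at any time $t$, and that $V$ must be at least of order $K$. When there is no slack, a variant has cost gap $O(\sqrt{K/t})$ and backlog $O(\sqrt{Kt\ln(et/K)})$, and this is also optimal.
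\end{abstract}

\section{Introduction}

This paper concerns the 2-stage control problem posed by Neely \cite{neely09} (see also \cite{nrl12}). On each slot $t\in\{0,1,2,\ldots\}$ a controller selects an option $k(t)\in\{1,\ldots,K\}$. It then sees an outcome $\bv{\omega}(t)$, freshly drawn from a distribution $F_{k(t)}$, and responds with an action $I(t)\in\mathcal{I}$. These three quantities determine the arrivals and service rates of $L$ queues, together with a penalty vector $\bv{x}(t)$. The distributions $F_k$ are unknown, and both the outcome space and the set $\mathcal{I}$ are arbitrary. The controller must keep the queues stable, meet linear constraints on the average penalties, and bring a convex cost of these averages close to its optimal value $f^*$. One example is a downlink that chooses which channels to measure before it transmits. Another is a node that chooses which commodity to broadcast before it learns which neighbors have received the packet.

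Suppose the constraints can be met with slack $\epsilon$. If $K=1$, or if the distributions are known, the drift-plus-penalty method comes within $O(1/V)$ of $f^*$ with average backlog $O(V/\epsilon)$ \cite{now}. For the general case, the algorithm of \cite{neely09} explores with probability $\theta$ and estimates the max-weight functional of each option from $W$ samples. For $W$ larger than a multiple of $(K/\epsilon)^2$, Theorems 1 and 3 of \cite{neely09} give
\[
\text{limiting cost}\leq f^*_\theta+O\Big(\frac{K}{\epsilon\sqrt{W}}+\frac{WK^2}{\theta V}\Big),\qquad
\text{average backlog}\leq O\Big(\frac{V+WK^2/\theta}{\epsilon}\Big).
\]
Here $f^*_\theta$ is the optimum under forced exploration, which can exceed $f^*$ by order $\theta/\epsilon$. To come within $\delta$ of $f^*$ through these bounds takes a backlog of order $(K/(\epsilon\delta))^4$.

We find the exact order of the tradeoff. Define
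\begin{equation}\label{eq:g}
g(t)=\min\left[1,\ \sqrt{\frac{K}{t}}+\frac{1}{V}+\min\Big[\frac{K}{V},\ \frac{1}{\epsilon}\sqrt{\frac{K}{t}}\Big]\right].
\end{equation}
\begin{itemize}
\item (Achievability) For each $V\geq K$, our algorithm has expected total backlog $O(V/\epsilon)$ and cost gap $O(g(t))$ at all times $t$. Accuracy $\delta$ therefore needs only backlog $O((K+1/\delta)/\epsilon)$. For every $V\geq1$, the limiting cost gap and backlog are $O(1/V)$ and $O(V/\epsilon)$, as if the distributions were known (Theorem \ref{thm:main}).
\item (Converse) An algorithm that keeps the expected total backlog below $V/\epsilon$ must have $V=\Omega(K)$, and its worst case cost gap is $\Omega(g(t))$ for every $t$ (Theorem \ref{thm:converse}).
\item (No slack) If the problem is only feasible, cost gap $O(\sqrt{K/t})$ is attainable with backlog $O(\sqrt{Kt\ln(et/K)})$, and the logarithm is necessary (Theorem \ref{thm:noslack}). The corresponding result in \cite[Theorem 4]{neely09} assumes slack, converges to $f_\theta^*$, and states no rate.
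\end{itemize}
All constants are universal. The size of the network enters only through the choice of units in (\ref{eq:units}), and the size of the outcome space does not enter at all.

The algorithm gives the stage-1 decision to adversarial bandit learners, one for each dyadic range of backlog. The regret of a learner is proportional to the backlog in its range, so the total regret depends on the \emph{largest backlog seen so far}. We pay for this term with a Lyapunov function that remembers the largest backlog. A random division of the slots between two copies of the algorithm then turns a time average backlog bound into a bound for each slot.

Learning for stability alone is studied in \cite{ysy,flw,leekim}. The closest of these is the work of Freund, Lykouris and Weng \cite{flw}. For one queue and $K$ servers, they place the worst case increase in average backlog due to learning between $\Omega(K/\epsilon)$ and $O((K/\epsilon)\ln(K/\epsilon))$, and they obtain $\tilde{O}(1/\epsilon)$ for networks. Our bound with $V=1$ has no logarithm, although our model, unlike theirs, lets an option be tried while the queues are empty. Adversarial bandit learners are combined with Lyapunov drift in \cite{hgh,daihuang}. Drift methods with optimistic estimates give $\tilde{O}(\sqrt{t})$ regret for dispatching, linear bandits and routing \cite{pond,llsy,chadaga}. For bandits with long term constraints, regret and violation $\tilde{O}(\sqrt{t}/\epsilon)$ are obtained in \cite{slivkins}, and $\tilde{O}(\sqrt{t})$ is obtained without slack in \cite{agrawal,bernasconi,benyahmed}. These regret bounds rest on estimating finitely many means or a regression model, and they do not identify the tradeoff (\ref{eq:g}). For online convex optimization without slack, \cite{yll} obtains regret $O(\sqrt{t})$ and violation $O(\sqrt{t}\ln t)$.

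Several of our tools are borrowed. The learner is the Tsallis entropy method of \cite{audibert,zimmert}. The convex cost is linearized by online gradient steps \cite{zinkevich}, as in \cite{agrawal}. Our Lyapunov function is related to the pathwise proof of Doob's maximal inequality in \cite{acciaio}. Exponential Lyapunov functions for constraints without slack appear in \cite{sinha}. The converse uses the change of measure argument of \cite{auer}.

\section{The Two-Stage Learning Problem}

The queues $Q_1(t),\ldots,Q_L(t)$ start empty and evolve by
\begin{equation}\label{eq:q}
Q_l(t+1)=\max[Q_l(t)-\mu_l(t),0]+A_l(t).
\end{equation}
The non-negative vectors $\bv{A}(t)$, $\bv{\mu}(t)$ and the penalty $\bv{x}(t)\in\mathbb{R}^M$ are known, bounded, measurable functions of $(k(t),\bv{\omega}(t),I(t))$. Given the past and the choice $k(t)=k$, the outcome $\bv{\omega}(t)$ has distribution $F_k$. Write $\overline{\bv{x}}(t)=\frac1t\sum_{\tau=0}^{t-1}\expect{\bv{x}(\tau)}$. For a convex function $f$, linear functions $h_n$ and constants $b_n$, the problem is:
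\begin{align*}
\text{Minimize:}\quad&\textstyle\limsup_{t\to\infty}f(\overline{\bv{x}}(t))\\
\text{Subject to:}\quad&\textstyle\limsup_{t\to\infty}h_n(\overline{\bv{x}}(t))\leq b_n\ \text{ for }n\in\{1,\ldots,N\}\\
&\textstyle\limsup_{t\to\infty}\frac1t\sum_{\tau=0}^{t-1}\expect{Q_l(\tau)}<\infty\ \text{ for }l\in\{1,\ldots,L\}.
\end{align*}
We use $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_1$ for the sum of absolute values, and $a^+$ for $\max[a,0]$. Vector inequalities are entrywise. The letters $C$ and $c$ denote positive universal constants, which may change from line to line.

\subsection{Virtual Queues and Units}

As in \cite{neely09}, each time average constraint has a virtual queue, with $U_n(0)=0$ and
\begin{equation}\label{eq:u}
U_n(t+1)=\max[U_n(t)+h_n(\bv{x}(t))-b_n,0].
\end{equation}
Let $\Th(t)=[\bv{Q}(t);\bv{U}(t)]$ collect all $d=L+N\geq1$ queues, and let $\bv{y}(t)=[\bv{A}(t)-\bv{\mu}(t);\,\bv{h}(\bv{x}(t))-\bv{b}]$ be their net input. We write $\hat{\bv{x}}(k,\bv{\omega},I)$ and $\hat{\bv{y}}(k,\bv{\omega},I)$ for the functions that produce $\bv{x}(t)$ and $\bv{y}(t)$. Units of backlog, penalty and cost are chosen so that, for all decisions and outcomes,
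\begin{equation}\label{eq:units}
\norm{\bv{A}(t)}^2+\norm{\bv{\mu}(t)}^2+\norm{\bv{h}(\bv{x}(t))-\bv{b}}^2\leq1,\qquad \norm{\bv{x}(t)}\leq1,
\end{equation}
and so that $f$ is $1$-Lipschitz on the unit ball. Every problem of \cite{neely09} can be scaled in this way. The first condition normalizes the usual drift constant $B$.

\begin{lem}\label{lem:queue} (Queue Inequalities)

(a) On every slot, $\norm{\bv{y}(t)}\leq1$, $\norm{\Th(t+1)-\Th(t)}\leq1$, $\Th(t+1)\geq\Th(t)+\bv{y}(t)$, and
\begin{equation}\label{eq:square}
\norm{\Th(t+1)}^2\leq\norm{\Th(t)}^2+2\ip{\Th(t)}{\bv{y}(t)}+1.
\end{equation}

(b) Divide the slots into classes. Give class $i$ a private backlog vector $\Th^{(i)}(t)$ that starts at zero, follows (\ref{eq:q})--(\ref{eq:u}) on the slots of that class, and is unchanged on other slots. Then $\Th(t)\leq\sum_i\Th^{(i)}(t)$.
\end{lem}
\begin{IEEEproof}
Both $|A_l-\mu_l|$ and the change in $Q_l$ are at most $\max[A_l,\mu_l]$ in magnitude, and the change in $U_n$ is at most $|h_n-b_n|$ in magnitude. The lower bound on $\Th(t+1)$ is immediate. Inequality (\ref{eq:square}) follows from (\ref{eq:units}) and the bounds $((Q-\mu)^++A)^2\leq Q^2+2Q(A-\mu)+A^2+\mu^2$ and $(a^+)^2\leq a^2$. Part (b) follows by induction, since the updates are monotone in the backlog and $(a+b)^+\leq a^++b$ for $b\geq0$.
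\end{IEEEproof}

\subsection{Optimality and Slackness}

Let $\Gamma_k$ be the closure of the set of expectations of $(\hat{\bv{x}}(k,\bv{\omega},I),\hat{\bv{y}}(k,\bv{\omega},I))$, where $\bv{\omega}$ has distribution $F_k$ and $I$ is any randomized function of $\bv{\omega}$. This set is compact and convex. Let $\Gamma$ be the convex hull of $\Gamma_1\cup\cdots\cup\Gamma_K$.

\emph{Assumption 1 (Feasibility):} Some $(\bv{x},\bv{y})\in\Gamma$ has $\bv{y}\leq\bv{0}$.

Let $(\bv{x}^*,\bv{y}^*)$ minimize $f(\bv{x})$ over such points, and put $f^*=f(\bv{x}^*)$. Under any policy, the expected time averages of $(\bv{x}(t),\bv{y}(t))$ lie in $\Gamma$. If the policy meets the time average constraints and $\expect{Q_l(t)}/t\to0$ for all $l$, then Lemma \ref{lem:queue}(a) shows that every limit point has $\bv{y}\leq\bv{0}$. Hence no such policy has a limiting cost below $f^*$.

\emph{Assumption 2 (Slack $\epsilon$):} Some $(\bv{x}',\bv{y}')\in\Gamma$ has all entries of $\bv{y}'$ at most $-\epsilon$, where $\epsilon>0$.

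These assumptions are implied by the two assumptions with the same numbers in \cite{neely09}. Because $\norm{\bv{y}'}\leq1$, Assumption 2 gives $\epsilon\sqrt{d}\leq1$. We measure performance by the \emph{cost gap} and the \emph{total backlog}:
\[
G(t)=f(\overline{\bv{x}}(t))-f^*,\qquad S(t)=\expect{\norm{\Th(t)}_1}.
\]
Always $G(t)\leq2$. Lemma \ref{lem:queue}(a) gives $\sum_n(h_n(\overline{\bv{x}}(t))-b_n)^+\leq S(t)/t$, so all constraints of the problem hold whenever $S(t)$ is bounded.

\subsection{Auxiliary Variables for the Convex Cost}

The cost is represented by a price vector $\bv{z}(t)$ in the unit ball. Let $\bv{z}(0)=\bv{0}$, let $\Pi$ be the projection onto the unit ball, and define
\begin{equation}\label{eq:z}
\bv{\gamma}(t)\in\arg\min_{\norm{\bv{\gamma}}\leq1}\big[f(\bv{\gamma})-\ip{\bv{z}(t)}{\bv{\gamma}}\big],\qquad
\bv{z}(t+1)=\Pi\Big[\bv{z}(t)+\frac{\bv{x}(t)-\bv{\gamma}(t)}{\sqrt{t+1}}\Big].
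\end{equation}
Put $D(t)=\sum_{\tau=0}^{t-1}\expect{\ip{\bv{z}(\tau)}{\bv{x}(\tau)-\bv{x}^*}}$, and note that $D(t)\geq-2t$.

\begin{lem}\label{lem:cost} (Linearized Cost) Under any policy, $tG(t)\leq D(t)+6\sqrt{t}$.
\end{lem}
\begin{IEEEproof}
Let $\bv{v}(\tau)=\bv{x}(\tau)-\bv{\gamma}(\tau)$, so that $\norm{\bv{v}(\tau)}\leq2$. Projection is non-expansive, so for each $\bv{u}$ in the unit ball,
\[
\ip{\bv{u}-\bv{z}(\tau)}{\bv{v}(\tau)}\leq\frac{\sqrt{\tau+1}}{2}\big(\norm{\bv{z}(\tau)-\bv{u}}^2-\norm{\bv{z}(\tau+1)-\bv{u}}^2\big)+\frac{2}{\sqrt{\tau+1}}.
\]
The squared distances are at most $4$, so the sum over $\tau<t$ is at most $2\sqrt{t}+4\sqrt{t}$. Maximizing over $\bv{u}$ gives $\norm{\sum_\tau\bv{v}(\tau)}\leq\sum_\tau\ip{\bv{z}(\tau)}{\bv{v}(\tau)}+6\sqrt{t}$. By (\ref{eq:z}), $f(\bv{\gamma}(\tau))\leq f^*+\ip{\bv{z}(\tau)}{\bv{\gamma}(\tau)-\bv{x}^*}$. Since $f$ is convex and $1$-Lipschitz,
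\[
tf\Big(\frac1t\sum_\tau\bv{x}(\tau)\Big)\leq\sum_\tau f(\bv{\gamma}(\tau))+\Big\lVert\sum_\tau\bv{v}(\tau)\Big\rVert\leq tf^*+\sum_\tau\ip{\bv{z}(\tau)}{\bv{x}(\tau)-\bv{x}^*}+6\sqrt{t}.
\]
Take expectations and apply Jensen's inequality.
\end{IEEEproof}

\subsection{A Lyapunov Function with Memory}

Fix $V\geq1$ and write $r(t)=\norm{\Th(t)}$. Define the current \emph{level}, the highest level so far, and its backlog scale:
\begin{equation}\label{eq:level}
j(t)=\min\{j\geq0:r(t)\leq2^jV\},\qquad J(t)=\max_{\tau\leq t}j(\tau),\qquad\rho(t)=2^{J(t)}V.
\end{equation}
Levels are integers. The Lyapunov function is
\[
\Phi(t)=\Psi(r(t),\rho(t))+\frac{\rho(t)^2-V^2}{24},\qquad\text{where }\ \Psi(r,\rho)=\frac{r^2}{2}+\frac{((r-\rho/2)^+)^2}{2}.
\]
Thus $\Phi(0)=0$. The corresponding queue weights are
\begin{equation}\label{eq:w}
\bv{w}(t)=\frac{\kappa(t)\Th(t)}{V},\qquad\kappa(t)=1+\Big(1-\frac{\rho(t)}{2r(t)}\Big)^+,
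\end{equation}
with $\kappa(t)=1$ if $r(t)=0$. We have $1\leq\kappa(t)\leq3/2$. These are the usual drift-plus-penalty weights, raised slightly when the backlog is near its record.

\begin{lem}\label{lem:drift} (Drift Bound) On every sample path, $\Phi(t+1)-\Phi(t)\leq2+V\ip{\bv{w}(t)}{\bv{y}(t)}$.
\end{lem}
\begin{IEEEproof}
Write $r,\rho,\kappa$ for the values on slot $t$, and let $r'=r(t+1)$, so that $|r'-r|\leq1$. The derivative of $\Psi(\cdot,\rho)$ is $2$-Lipschitz and equals $\kappa r$ at $r$. By (\ref{eq:square}), $r(r'-r)\leq(r'^2-r^2)/2\leq\ip{\Th(t)}{\bv{y}(t)}+1/2$. Hence
\[
\Psi(r',\rho)-\Psi(r,\rho)\leq\kappa r(r'-r)+1\leq\kappa\ip{\Th(t)}{\bv{y}(t)}+2.
\]
This proves the lemma if $\rho(t+1)=\rho$. Otherwise $\rho<r'\leq\rho+1\leq2\rho$, so $\rho(t+1)=2\rho$. In that case
\[
\Psi(r',\rho)-\Psi(r',2\rho)=\frac{\rho}{4}\Big(2r'-\frac{3\rho}{2}\Big)\geq\frac{\rho^2}{8}=\frac{(2\rho)^2-\rho^2}{24}.
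\]
So the fall in $\Psi$ covers the rise in the second term of $\Phi$.
\end{IEEEproof}

\section{Learning the Max-Weight Functional}

\subsection{One Learner per Level}\label{sec:rule}

The following rule can be used with any levels $j(t)\in\{0,1,\ldots,t\}$ and weights $\bv{w}(t)\geq\bv{0}$ that are determined by the past and satisfy $\norm{\bv{w}(t)}\leq2^{j(t)+1}$. Each level $j$ has a vector $\bv{H}_j\in\mathbb{R}^K$, initially zero. Suppose that $j(t)=j$ and that slot $t$ is the $n$th slot at this level.

\begin{itemize}
\item (Stage-1 Decision) Draw $k(t)$ from the probability vector $\bv{p}$ that minimizes $\ip{\bv{p}}{\bv{H}_j}-2\sqrt{n}\sum_k\sqrt{p_k}$. Explicitly, $p_k=n/(H_{j,k}+\zeta)^2$, where $\zeta>-\min_kH_{j,k}$ makes the entries sum to one.
\item (Stage-2 Decision) Observe $\bv{\omega}(t)$ and choose $I(t)$ to attain
\begin{equation}\label{eq:Y}
Y(t)=\min_{I\in\mathcal{I}}\big[\ip{\bv{z}(t)}{\hat{\bv{x}}(k(t),\bv{\omega}(t),I)}+\ip{\bv{w}(t)}{\hat{\bv{y}}(k(t),\bv{\omega}(t),I)}\big].
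\end{equation}
\item (Learner Update) Put $\ell(t)=\frac12+Y(t)/(6\cdot2^j)$, which lies in $[0,1]$. Add $\ell(t)/p_{k(t)}$ to entry $k(t)$ of $\bv{H}_j$.
\item (Queue Updates) Update $\Th(t)$ by (\ref{eq:q})--(\ref{eq:u}) and $\bv{z}(t)$ by (\ref{eq:z}).
\end{itemize}

As in \cite{neely09}, we assume that the minimum in (\ref{eq:Y}) is attained (by a measurable choice). Only one such minimization is needed per slot. Let $n_j(t)$ be the number of slots $\tau<t$ with $j(\tau)=j$.

\begin{lem}\label{lem:learn} (Learning Bound) Fix a point $(\bv{x}^j,\bv{y}^j)\in\Gamma$ for each level $j$. Then for all $t$,
\[
\sum_{\tau=0}^{t-1}\expect{\ip{\bv{z}(\tau)}{\bv{x}(\tau)-\bv{x}^{j(\tau)}}+\ip{\bv{w}(\tau)}{\bv{y}(\tau)-\bv{y}^{j(\tau)}}}\leq24\sum_{j\geq0}2^j\,\expect{\sqrt{Kn_j(t)}}.
\]
\end{lem}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

The comparison point may change with the level. We will compare low levels with the optimal point and high levels with the point of Assumption 2. The boundary between the two appears only in the analysis, which is why the algorithm need not know $\epsilon$.

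\subsection{The Level Learning Algorithm}

The \emph{basic algorithm} is the rule above with the levels (\ref{eq:level}) and the weights (\ref{eq:w}). The \emph{Level Learning Algorithm} runs two copies of it:
\begin{itemize}
\item (Initialization) Draw $\alpha$ once, uniformly from $[0,1)$. Each copy has its own clock, learners, price vector and private backlog vector.
\item (Slot Assignment) Give slot $t$ to the first copy if $\lfloor\alpha(t+1)\rfloor>\lfloor\alpha t\rfloor$, and to the second copy otherwise. That copy makes both decisions and updates its own state.
\end{itemize}
The actual queues follow (\ref{eq:q})--(\ref{eq:u}) on all slots. Expectations include the draw of $\alpha$.

\subsection{The Performance Theorem}

\begin{thm}\label{thm:main} (Performance Theorem) Suppose Assumption 2 holds. For every $V\geq1$ and $t\geq1$, the Level Learning Algorithm satisfies
\begin{align}
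S(t)&\leq\frac{C}{\epsilon}\Big(V+K\min\Big[1,\frac{K}{\epsilon^2t}\Big]\Big),\label{eq:main-q}\\
G(t)&\leq C\Big(\sqrt{\frac Kt}+\frac KV\Big),\label{eq:main-g1}\\
G(t)&\leq C\Big(\frac1V+\frac1\epsilon\sqrt{\frac Kt}+\frac{K^2}{\epsilon^2Vt}\Big).\label{eq:main-g2}
\end{align}
In particular, if $V\geq K$, then $S(t)\leq CV/\epsilon$ and $G(t)\leq Cg(t)$ for all $t\geq1$, where $g(t)$ is given by (\ref{eq:g}).
\end{thm}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

The proof shows that a single copy already satisfies (\ref{eq:main-g1})--(\ref{eq:main-g2}), and satisfies (\ref{eq:main-q}) for the time average $\frac1t\sum_{\tau<t}S(\tau)$, which is the quantity bounded in \cite{neely09}. The second copy is needed only for the bound on individual slots.

\emph{Remark 1:} The proof uses the learners only through Lemma \ref{lem:learn}, so any learner with a better regret bound can be substituted. For example, suppose each outcome supplies a sample for all $K$ options, as in the routing example of \cite[Remark 3]{neely09}. Exponential weights then replaces $K$ by $1+\ln K$ in Theorem \ref{thm:main}.

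\subsection{The Converse Theorem}

Let $\mathcal{P}(K,\epsilon)$ be the class of all problems, in the units above, that have $K$ options and satisfy Assumption 2. An algorithm for this class may be told $\epsilon$, $V$, the time $t$ at which its cost is evaluated, and everything about the problem except the distributions $F_k$.

\begin{thm}\label{thm:converse} (Converse) Let $K\geq2$, $0<\epsilon\leq1/128$ and $V\geq1$. Suppose an algorithm has $S(\tau)\leq V/\epsilon$ for all $\tau$ on every problem in $\mathcal{P}(K,\epsilon)$. Then:

(a) $V\geq cK$.

(b) For each $t\geq1$, some problem in $\mathcal{P}(K,\epsilon)$ has $G(t)\geq cg(t)$.
\end{thm}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

Part (a) is the counterpart in our model of \cite[Theorem 1]{flw}. Scaling $V$ by a constant changes $g(t)$ by at most a constant factor. Hence Theorems \ref{thm:main} and \ref{thm:converse} match at all times and for every order of backlog that can be guaranteed.

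\emph{Remark 2:} For a small target gap $\delta$, there are just two efficient operating points. Taking $V$ of order $K+1/\delta$ gives the least possible backlog, of order $(K+1/\delta)/\epsilon$, and the cost converges in time of order $K/(\epsilon\delta)^2$. Taking $V$ of order $K/\delta$ gives the least possible convergence time, of order $K/\delta^2$, with backlog of order $K/(\epsilon\delta)$. By Theorem \ref{thm:converse}, any backlog bound below $cK/(\epsilon\delta)$ forces the longer convergence time.

\emph{Remark 3:} The class $\mathcal{P}(K,\epsilon)$ places no limit on the number of queues. However, the proof uses only single-queue problems and replicas of them. Its conclusions therefore hold with one queue for any algorithm that, like ours, adapts to the slack, in the sense that its backlog is at most $V/\beta$ whenever the slack is $\beta\geq\epsilon$. Problems with special structure can have better tradeoffs than the worst case \cite{berry}.

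\subsection{Exact Optimality Without Slackness}

Without Assumption 2, bounded backlog may be impossible, and we ask instead how slowly it can grow. Divide time into frames $m=0,1,2,\ldots$, where frame $m$ has length $T=2^mK$. Each frame runs the rule of Section \ref{sec:rule} afresh, with its own clock $\tau$ and its own private backlog $\Th(\tau)$. In frame $m$, define
\[
\lambda=\sqrt{\frac{m+1}{2^m}},\qquad\eta=\frac{\lambda}{2^{15}K},\qquad R(\tau)=\sqrt{\eta^{-2}+\norm{\Th(\tau)}^2},\qquad s(\tau)=R(\tau)-\frac1\eta-\lambda\tau,
\]
and let $\pi_J(s)=e^{\eta s}+(e^{\eta s}-2^{J-1})^+$. The levels and weights are
\begin{equation}\label{eq:w2}
j(\tau)=\min\{j\geq0:e^{\eta s(\tau)}\leq2^j\},\qquad J(\tau)=\max_{\tau'\leq\tau}j(\tau'),\qquad\bv{w}(\tau)=\pi_{J(\tau)}(s(\tau))\frac{\Th(\tau)}{R(\tau)}.
\end{equation}

\begin{thm}\label{thm:noslack} (Performance Without Slackness)

(a) Under Assumption 1 alone, this algorithm satisfies, for all $t\geq K$,
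\[
G(t)\leq C\sqrt{K/t},\qquad\expect{\norm{\Th(t)}}\leq C\sqrt{Kt\ln(et/K)}.
\]
In particular, the time average constraints hold, $\expect{Q_l(t)}/t\to0$ for all $l$, and $f(\overline{\bv{x}}(t))\to f^*$.

(b) Let $t\geq K\geq2$. For every algorithm there is a single-queue problem satisfying Assumption 1 on which
\[
G(t)\geq\tfrac18(K/t)^{1/16}\qquad\text{or}\qquad\expect{Q(t)}\geq\tfrac1{64}\sqrt{Kt\ln(t/K)}.
\]
\end{thm}
\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

The cost rate in (a) is optimal by (\ref{eq:lbA}) below. By (b), the backlog rate cannot be improved even if a much slower cost rate is accepted.

\section{Conclusion}

We have determined the worst case tradeoff between cost, backlog and time for 2-stage control with unknown distributions. In the long run, learning does not change the order of the classical $[O(1/V),O(V/\epsilon)]$ tradeoff. Its price is a transient backlog of order $K/\epsilon$ and the transient cost described by (\ref{eq:g}). Without slack, exact optimality is reached at the bandit rate $\sqrt{K/t}$, with the least possible growth of backlog. Our bounds hold in expectation, and we have not optimized their constants. They also assume fixed distributions: unlike the moving window of \cite{neely09}, our learners do not forget old samples.

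\section*{Appendix A --- Proof of Lemma \ref{lem:learn}}

We first give the standard analysis of one learner \cite{audibert,zimmert}, in a form that allows a random number of updates. Fix a level $j$. Let $\bv{H}^n$ be its vector after $n$ updates, let $\hat{\bv{\ell}}^n=\bv{H}^n-\bv{H}^{n-1}\geq\bv{0}$, and let $\bv{p}^n$ be the distribution it uses on its $n$th slot. For probability vectors $\bv{q}$, define
\[
\phi_n(\bv{q})=\ip{\bv{q}}{\bv{H}^{n-1}}-2\sqrt{n}\sum_k\sqrt{q_k},\qquad a_n=\min_{\bv{q}}\big[\phi_n(\bv{q})+\ip{\bv{q}}{\hat{\bv{\ell}}^n}\big],\qquad a_0=0.
\]
Write $\bv{p}=\bv{p}^n$. Since $H^{n-1}_k=\sqrt{n/p_k}-\zeta$, we have
\[
\phi_n(\bv{q})-\phi_n(\bv{p})=\sqrt{n}\sum_k\frac{(\sqrt{q_k}-\sqrt{p_k})^2}{\sqrt{p_k}}.
\]
Also $q_k-p_k\geq2\sqrt{p_k}(\sqrt{q_k}-\sqrt{p_k})$. Multiplying this by $\hat{\ell}^n_k\geq0$ and completing the square in each coordinate gives
\[
a_n\geq\phi_n(\bv{p})+\ip{\bv{p}}{\hat{\bv{\ell}}^n}-\frac{1}{\sqrt n}\sum_kp_k^{3/2}(\hat{\ell}^n_k)^2.
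\]
Because $\sum_k\sqrt{p_k}\leq\sqrt K$, we have $\phi_n(\bv{p})\geq a_{n-1}-2\sqrt K(\sqrt n-\sqrt{n-1})$. Moreover, $a_n\leq\ip{\bv{u}}{\bv{H}^n}$ for every probability vector $\bv{u}$. Summing over $n$ yields, on every sample path,
\begin{equation}\label{eq:ftrl}
\sum_{n=1}^{n_j(t)}\ip{\bv{p}^n-\bv{u}}{\hat{\bv{\ell}}^n}\leq2\sqrt{Kn_j(t)}+\sum_{n=1}^{n_j(t)}\frac1{\sqrt n}\sum_k(p^n_k)^{3/2}(\hat{\ell}^n_k)^2.
\end{equation}

Regard these as sums over the slots $\tau<t$ with $j(\tau)=j$. This event, and the index $n$, are determined before slot $\tau$. Given the past, the inner sum on the right has expectation at most $\sum_k\sqrt{p_k^n}\leq\sqrt K$. So the right side of (\ref{eq:ftrl}) has expectation at most $4\E\{\sqrt{Kn_j(t)}\}$.

Let $e_k(\tau)$ be the expectation of $Y(\tau)$ given the past and $k(\tau)=k$. Given the past, $\hat{\ell}^n_k$ has expectation $\frac12+e_k(\tau)/(6\cdot2^j)$. Since $\ip{\bv{p}^n}{\hat{\bv{\ell}}^n}=\ell(\tau)$, it follows that for each fixed $\bv{u}$,
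\begin{equation}\label{eq:levelregret}
\E\Big\{\sum_{\tau<t:\,j(\tau)=j}\Big[Y(\tau)-\sum_ku_ke_k(\tau)\Big]\Big\}\leq24\cdot2^j\,\expect{\sqrt{Kn_j(t)}}.
\end{equation}
The minimization in (\ref{eq:Y}) implies $e_k(\tau)\leq\ip{\bv{z}(\tau)}{\bv{x}}+\ip{\bv{w}(\tau)}{\bv{y}}$ for all $(\bv{x},\bv{y})\in\Gamma_k$. Write $(\bv{x}^j,\bv{y}^j)$ as a convex combination of points of $\Gamma_1,\ldots,\Gamma_K$, and let $\bv{u}$ be the vector of coefficients. Then $\sum_ku_ke_k(\tau)\leq\ip{\bv{z}(\tau)}{\bv{x}^j}+\ip{\bv{w}(\tau)}{\bv{y}^j}$. Substituting this in (\ref{eq:levelregret}) and summing over $j$ proves the lemma.

\section*{Appendix B --- Proof of Theorem \ref{thm:main}}

We first treat the basic algorithm, and denote its cost gap and total backlog by $G_1$ and $S_1$. Fix $t$, and write $n_j=n_j(t)$, $J=J(t)$, $V_j=2^jV$ and $\xi=\rho(t)-V\geq0$. Then
\[
n_j=0\ \text{ for }j>J,\qquad\sum_{j=1}^JV_j=2\xi,\qquad\Phi(t)\geq\frac{\xi^2}{24}.
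\]
Summing the bound of Lemma \ref{lem:drift} gives $V\sum_{\tau<t}\ip{\bv{w}(\tau)}{\bv{y}(\tau)}\geq\xi^2/24-2t$.

Let $\mathcal{H}$ be any fixed set of levels. Apply Lemma \ref{lem:learn} with the point $(\bv{x}',\bv{y}')$ on the levels in $\mathcal{H}$, and with $(\bv{x}^*,\bv{y}^*)$ on the others. On every slot,
\[
\ip{\bv{w}(\tau)}{\bv{y}^*}\leq0,\qquad V\ip{\bv{w}(\tau)}{\bv{y}'}\leq-\epsilon\norm{\Th(\tau)}_1,\qquad\ip{\bv{z}(\tau)}{\bv{x}'-\bv{x}^*}\leq2.
\]
Multiplying the inequality of Lemma \ref{lem:learn} by $V$ therefore yields
\begin{equation}\label{eq:master}
VD(t)+\E\Big\{\sum_{\tau<t:\,j(\tau)\in\mathcal{H}}\big(\epsilon\norm{\Th(\tau)}_1-2V\big)\Big\}\leq2t+\E\Big\{24\sum_{j=0}^JV_j\sqrt{Kn_j}-\frac{\xi^2}{24}\Big\}.
\end{equation}
We use the elementary inequalities
\begin{equation}\label{eq:elem}
a\xi-\frac{\xi^2}{24}\leq6a^2,\qquad24\sqrt{Kn}-\frac{\epsilon n}{4}\leq\frac{576K}{\epsilon}.
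\end{equation}
On every sample path, and for every $\mathcal{J}\subseteq\{1,\ldots,J\}$, they give
\begin{align}
24\sum_{j=1}^JV_j\sqrt{Kn_j}-\frac{\xi^2}{24}&\leq48\xi\sqrt{Kt}-\frac{\xi^2}{24}\leq CKt,\label{eq:P1}\\
\sum_{j\in\mathcal{J}}V_j\Big(24\sqrt{Kn_j}-\frac{\epsilon n_j}{4}\Big)-\frac{\xi^2}{24}&\leq\frac{1152K\xi}{\epsilon}-\frac{\xi^2}{24}\leq\frac{CK^2}{\epsilon^2}.\label{eq:P2}
\end{align}
We also use the fact that $\norm{\Th(\tau)}_1\geq r(\tau)>V_j/2$ on any slot of level $j\geq1$.

\begin{IEEEproof}[Proof (The Cost of One Copy)]
First take $\mathcal{H}$ empty. By (\ref{eq:master}) and (\ref{eq:P1}), $VD(t)\leq24V\sqrt{Kt}+CKt$. Lemma \ref{lem:cost} then gives (\ref{eq:main-g1}) for $G_1$.

Next take $\mathcal{H}=\{j:V_j>8V/\epsilon\}$, which does not contain $0$. On a slot of level $j\in\mathcal{H}$ we have $\epsilon\norm{\Th(\tau)}_1-2V\geq\epsilon V_j/4$. The other levels satisfy $\sum_{j\notin\mathcal{H}}V_j\leq16V/\epsilon$. By (\ref{eq:master}), and by (\ref{eq:P2}) with $\mathcal{J}=\mathcal{H}\cap\{1,\ldots,J\}$,
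\[
VD(t)\leq2t+\frac{384V}{\epsilon}\sqrt{Kt}+\frac{CK^2}{\epsilon^2}.
\]
Lemma \ref{lem:cost} gives (\ref{eq:main-g2}) for $G_1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof (The Average Backlog of One Copy)]
We claim that
\begin{equation}\label{eq:avg}
\frac1t\sum_{\tau=0}^{t-1}S_1(\tau)\leq\frac C\epsilon\Big(V+K\min\Big[1,\frac K{\epsilon^2t}\Big]\Big).
\end{equation}
If $t<K$, the minimum equals $1$, and the claim follows from $\norm{\Th(\tau)}_1\leq\tau\sqrt d\leq K/\epsilon$. Suppose $t\geq K$, and let $\mathcal{H}$ contain all levels. Using $D(t)\geq-2t$, $V\geq1$ and $\sqrt{Kn_0}\leq t$ in (\ref{eq:master}) gives
\[
\epsilon\sum_{\tau<t}S_1(\tau)\leq30Vt+\E\Big\{24\sum_{j=1}^JV_j\sqrt{Kn_j}-\frac{\xi^2}{24}\Big\}.
\]
By (\ref{eq:P1}), the last expectation is at most $CKt$. By (\ref{eq:P2}) and the bound $\sum_{j\geq1}V_jn_j\leq2\sum_{\tau<t}\norm{\Th(\tau)}_1$, it is also at most $CK^2/\epsilon^2+\frac\epsilon2\sum_{\tau<t}S_1(\tau)$. These two estimates give the two cases of the minimum in (\ref{eq:avg}).
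\end{IEEEproof}

\begin{IEEEproof}[Proof (Two Copies)]
Of the first $t$ slots, the copies receive $t_1=\lfloor\alpha t\rfloor$ and $t_2=t-t_1$. These numbers are uniform on $\{0,\ldots,t-1\}$ and $\{1,\ldots,t\}$ respectively. Given $\alpha$, each copy evolves on its own clock with the law of the basic algorithm, because it uses only its own state and fresh outcomes. By Lemma \ref{lem:queue}(b),
\[
S(t)\leq\expect{S_1(t_1)+S_1(t_2)}\leq\frac2t\sum_{\tau=0}^tS_1(\tau)\leq\frac{4}{t+1}\sum_{\tau=0}^tS_1(\tau).
\]
Together with (\ref{eq:avg}), this proves (\ref{eq:main-q}).

Convexity of $f$ gives $tG(t)\leq\expect{t_1G_1(t_1)+t_2G_1(t_2)}$, where a term with $t_1=0$ is zero. The right sides of (\ref{eq:main-g1}) and (\ref{eq:main-g2}), multiplied by $t$, are non-decreasing in $t$. So both bounds pass from $G_1$ to $G$ with an extra factor of $2$.

Finally, let $V\geq K$ and put $u=\epsilon^{-1}\sqrt{K/t}$. The last term in the parentheses of (\ref{eq:main-g2}) is at most $u^2$. If $u\leq1$ this is at most $u$, and if $u>1$ then $G(t)\leq2\leq2u$. Thus $G(t)\leq C(1/V+u)$. Combining this with (\ref{eq:main-g1}) and $G(t)\leq2$ gives $G(t)\leq Cg(t)$.
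\end{IEEEproof}

\section*{Appendix C --- Proof of Theorem \ref{thm:converse}}

All problems below have a scalar penalty, $f(x)=x$, $N=0$, and $\omega,I\in\{0,1\}$. Each satisfies (\ref{eq:units}).

\emph{Reduction to one queue.} Take a single-queue problem with slack $\beta\in[\epsilon,1/4]$. Replace its queue by $L=\lfloor(\beta/\epsilon)^2\rfloor$ identical queues, with arrivals and service divided by $\sqrt L$. The new problem satisfies (\ref{eq:units}) and has slack $\beta/\sqrt L\geq\epsilon$. Its costs are unchanged, and its total backlog is $\sqrt L\,Q(\tau)$, where $\sqrt L\geq\beta/(2\epsilon)$. Running the given algorithm on it produces a policy for the original problem with
\begin{equation}\label{eq:budget}
\expect{Q(\tau)}\leq2V/\beta\quad\text{for all }\tau.
\end{equation}

\emph{A hidden option.} Fix $t$ and let $\Delta=\frac18\min[1,\sqrt{K/t}]$. In environment $i\in\{1,\ldots,K\}$, the outcome has mean $\frac12+\Delta$ under option $i$ and mean $\frac12$ under the other options. In environment $0$, all means are $\frac12$. Let $\nu_i$ count the uses of option $i$ in the first $t$ slots.

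Fix any policy. By the chain rule, the relative entropy of the history under environment $0$ with respect to that under environment $i$ is $-\frac12\ln(1-4\Delta^2)\,\E_0\nu_i\leq4\Delta^2\E_0\nu_i$. Pinsker's inequality gives $\E_i\nu_i\leq\E_0\nu_i+t\Delta\sqrt{2\E_0\nu_i}$. The average of the right side over $i$ is at most $t/K+t\Delta\sqrt{2t/K}\leq3t/4$. Hence, as in \cite{auer},
\begin{equation}\label{eq:hidden}
\E_i\{t-\nu_i\}\geq t/4\quad\text{for some }i\in\{1,\ldots,K\}.
\end{equation}

\emph{Problem 1 (Unknown Costs).} Use these environments with $A=0$, $\mu=1/4$ and $x=1-\omega$. In environment $i$ we have $f^*=\frac12-\Delta$, and each use of another option loses $\Delta$. By (\ref{eq:hidden}), some environment has
\begin{equation}\label{eq:lbA}
G(t)\geq\Delta/4=\tfrac1{32}\min[1,\sqrt{K/t}].
\end{equation}

\emph{Problem 2 (Unknown Service).} Let $t\geq K$ and $\beta\in[\epsilon,1/4]$. Use the same environments with
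\[
A=\tfrac14+\tfrac\Delta2,\qquad\mu=\tfrac\omega2+\beta I,\qquad x=I.
\]
In environment $i$, option $i$ has mean net input $0$ when $I=0$ and $-\beta$ when $I=1$. So $f^*=0$, the slack is $\beta$, and $tG(t)=\sum_{\tau<t}\E_iI(\tau)$. Lemma \ref{lem:queue}(a) gives $\E_iQ(t)\geq\frac\Delta2\E_i\{t-\nu_i\}-\beta tG(t)$. By (\ref{eq:budget}) and (\ref{eq:hidden}), some environment has
\begin{equation}\label{eq:lbB}
\beta tG(t)+\frac{2V}{\beta}\geq\frac{\sqrt{Kt}}{64}.
\end{equation}

\emph{Problem 3 (Random Arrivals).} Let $\omega$ have mean $\frac12$ under every option, and take $A=\omega/2$, $\mu=(1+I)/4$ and $x=I$. Then $f^*=0$ and the slack is $1/4$, so $\expect{Q(\tau)}\leq8V$ by (\ref{eq:budget}).

Consider a block of $n=\lceil(256V)^2\rceil$ consecutive slots. Let $X$ be the sum of $2\omega(\tau)-1$ over the block, let $Z$ be the sum of $I(\tau)$, and let $Q$ be the backlog at its end. Then $4Q\geq X-Z$, and so $4Q+Z\geq X^+$. As $X$ is a sum of $n$ independent signs, H\"older's inequality gives $\E|X|\geq(\E X^2)^{3/2}/(\E X^4)^{1/2}\geq\sqrt{n/3}$. By symmetry $\E X^+\geq\sqrt n/4$. Therefore $\E Z\geq\sqrt n/4-32V\geq\sqrt n/8$. If $t\geq n$, the first $t$ slots contain at least $t/(2n)$ disjoint blocks, so
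\begin{equation}\label{eq:lbC}
G(t)\geq\frac1{16\sqrt n}\geq\frac cV.
\end{equation}

\begin{IEEEproof}[Proof (Part (a))]
Use (\ref{eq:lbB}) with $\beta=\epsilon$ and $t=\lfloor K/(128\epsilon)^2\rfloor\geq K$. The number $u=\epsilon\sqrt t$ lies between $\sqrt K/256$ and $\sqrt K/128$. Since $G(t)\leq1$ in Problem 2, we obtain $2V\geq u(\sqrt K/64-u)\geq2^{-15}K$.
\end{IEEEproof}

\begin{IEEEproof}[Proof (Part (b))]
If $t<K$, then (\ref{eq:lbA}) suffices, because $g(t)\leq1$. Let $t\geq K$. It is enough to match each of the three summands in (\ref{eq:g}) separately.

The summand $\sqrt{K/t}$ is matched by (\ref{eq:lbA}).

The summand $1/V$ is matched by (\ref{eq:lbC}) if $t\geq\lceil(256V)^2\rceil$. For smaller $t$ we have $1/V\leq C/\sqrt t$, and (\ref{eq:lbA}) applies.

For the last summand, set $\beta=\max[\epsilon,256V/\sqrt{Kt}]$. If $\beta>1/4$, then $K/V<1024\sqrt{K/t}$, and (\ref{eq:lbA}) applies again. Otherwise we may use (\ref{eq:lbB}). Since $2V/\beta\leq\sqrt{Kt}/128$, it gives
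\[
G(t)\geq\frac{1}{128\beta}\sqrt{\frac Kt}=\frac1{128}\min\Big[\frac1\epsilon\sqrt{\frac Kt},\ \frac K{256V}\Big].
\]
This completes the proof.
\end{IEEEproof}

\section*{Appendix D --- Proof of Theorem \ref{thm:noslack}}

\begin{IEEEproof}[Proof (Part (a))]
Consider frame $m$, of length $T$, on its own clock. Its parameters satisfy
\begin{equation}\label{eq:params}
\lambda\leq1,\qquad\lambda T=\sqrt{(m+1)KT},\qquad\frac1\eta=2^{15}\sqrt{\frac{KT}{m+1}}.
\end{equation}
By (\ref{eq:square}) and $R(\tau)\geq1/\eta$,
\[
s(\tau+1)-s(\tau)\leq\frac{R(\tau+1)^2-R(\tau)^2}{2R(\tau)}-\lambda\leq v,\qquad\text{where }\ v=\frac{\ip{\Th(\tau)}{\bv{y}(\tau)}}{R(\tau)}+\frac\eta2-\lambda.
\]
Here $|v|\leq2$. Since $e^{2\eta}\leq2$, the level rises by at most one per slot. Also $j(0)=0$ and $\norm{\bv{w}(\tau)}\leq2e^{\eta s(\tau)}\leq2^{j(\tau)+1}$, so Lemma \ref{lem:learn} applies to (\ref{eq:w2}).

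Let $P_J(s)=\int_{-\infty}^s\pi_J(u)\,du$, and use the Lyapunov function
\[
\tilde\Phi(\tau)=P_{J(\tau)}(s(\tau))+\frac{2^{J(\tau)}}{8\eta},
\]
which satisfies $\tilde\Phi(0)\leq3/\eta$. Write $J=J(\tau)$, $s=s(\tau)$ and $\pi=\pi_J(s)$. The function $P_J$ is increasing. On $(-\infty,s+2]$, its derivative is Lipschitz with constant $2\eta e^{\eta(s+2)}\leq4\eta\pi$. Hence
\[
P_J(s(\tau+1))-P_J(s)\leq P_J(s+v)-P_J(s)\leq\pi v+8\eta\pi\leq\ip{\bv{w}(\tau)}{\bv{y}(\tau)}-\frac{\lambda\pi}{2}.
\]
Suppose $J(\tau+1)=J+1$, so that $e^{\eta s(\tau+1)}>2^J$. The difference $\pi_J(u)-\pi_{J+1}(u)$ is non-negative everywhere, and it equals $e^{\eta u}-2^{J-1}$ where $2^{J-1}\leq e^{\eta u}\leq2^J$. Integrating over this range shows that
\[
P_J(s(\tau+1))-P_{J+1}(s(\tau+1))\geq\frac{2^{J-1}(1-\ln2)}{\eta}\geq\frac{2^{J+1}-2^J}{8\eta}.
\]
So in all cases $\tilde\Phi(\tau+1)-\tilde\Phi(\tau)\leq\ip{\bv{w}(\tau)}{\bv{y}(\tau)}-\lambda\pi/2$. On a slot of level $j\geq1$ we have $\pi>2^{j-1}$.

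Sum this drift bound over the first $t\leq T$ slots of the frame, and apply Lemma \ref{lem:learn} with $(\bv{x}^*,\bv{y}^*)$ on every level:
\[
D(t)+\frac{\E\{2^{J(t)}\}}{8\eta}\leq\frac3\eta+24\sqrt{KT}+\E\Big\{\sum_{j=1}^{J(t)}2^j\Big(24\sqrt{Kn_j(t)}-\frac{\lambda n_j(t)}4\Big)\Big\}.
\]
By (\ref{eq:elem}), with $\lambda$ in place of $\epsilon$, the last sum is at most $1152\cdot2^{J(t)}K/\lambda\leq2^{J(t)}/(16\eta)$. Therefore
\begin{equation}\label{eq:frame}
D(t)+\frac{\E\{2^{J(t)}\}}{16\eta}\leq\frac3\eta+24\sqrt{KT}.
\end{equation}
With Lemma \ref{lem:cost} and (\ref{eq:params}), this shows that $tG(t)\leq C\sqrt{KT}$ within the frame.

Next use $D(t)\geq-2T$, $K\leq T$ and $\eta T\leq2^{m-15}$ in (\ref{eq:frame}) to obtain
\[
\E\{e^{\eta s(t)}\}\leq\E\{2^{J(t)}\}\leq48+416\eta T\leq49\cdot2^m.
\]
Jensen's inequality gives $\eta\,\expect{s(t)}\leq4(m+1)$. By (\ref{eq:params}), the private backlog of the frame satisfies
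\[
\expect{\norm{\Th(t)}}\leq\expect{s(t)}+\frac1\eta+\lambda T\leq C\sqrt{(m+1)KT}.
\]

Now let $t\geq K$ be a time on the global clock. Every frame that has begun before $t$ has $2^mK\leq2t$. Add the cost bounds of these frames using convexity of $f$, and add their backlog bounds using Lemma \ref{lem:queue}(b). The frame lengths grow geometrically, so the sums are at most $C\sqrt{Kt}$ and $C\sqrt{Kt\ln(et/K)}$. The limit of the cost is exactly $f^*$ by the observation following Assumption 1.
\end{IEEEproof}

\begin{IEEEproof}[Proof (Part (b))]
Take $f(x)=x$, $N=0$ and $\Delta=\frac18\sqrt{(K/t)\ln(t/K)}\leq\frac18$. Option $K$ has a constant outcome, $x=1$ and $A=\mu=0$, so Assumption 1 always holds. Each other option has $\omega\in\{0,1\}$, $x=0$, $A=\omega/2$ and $\mu=1/4$. In environment $0$, all of these other options have mean outcome $\frac12+\Delta$. Environment $i\in\{1,\ldots,K-1\}$ differs only in that option $i$ has mean outcome $\frac12$. Let $\nu_i$ count the uses of option $i$ in the first $t$ slots, and let $\nu=\sum_{i<K}\nu_i$.

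If $\E_0\nu\geq t/4$, then $\E_0Q(t)\geq\frac\Delta2\E_0\nu\geq\Delta t/8$, which is the second alternative.

Otherwise, the event $\mathcal{E}=\{\nu<t/2\}$ has $\Pr_0[\mathcal{E}]\geq1/2$, and some $i<K$ has $\E_0\nu_i\leq t/(4(K-1))\leq t/(2K)$. The relative entropy of the history under environment $0$ with respect to that under environment $i$ is then at most $4\Delta^2\E_0\nu_i\leq\frac1{32}\ln(t/K)$. By the data processing inequality, it is at least $\Pr_0[\mathcal{E}]\ln(1/\Pr_i[\mathcal{E}])-\ln2$. Hence $\Pr_i[\mathcal{E}]\geq\frac14(K/t)^{1/16}$. In environment $i$ we have $f^*=0$, so
\[
G(t)=\frac{\E_i\{t-\nu\}}{t}\geq\frac{\Pr_i[\mathcal{E}]}{2}\geq\frac18\Big(\frac Kt\Big)^{1/16},
\]
which is the first alternative.
\end{IEEEproof}

\end{document}
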